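\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Expansions preserve superamalgamation]
{A short proof that expansions preserve superamalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C52; 06A15; 06F99}
\keywords{Superamalgamation; isotone operation; idempotent operation;
closure operation; upper and lower extension}

\begin{abstract}
Lipparini proved that a class of ordered structures with the
superamalgamation property and with suitable completions keeps this
property when it is expanded by isotone, antitone, idempotent, closure
and similar operations, even if inequalities are prescribed between
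operations of the same kind. We give a short, self-contained proof of
the full theorem. The main observation is that the composite of the
largest and the smallest isotone extension of an isotone idempotent map
is again idempotent. This removes the transfinite iteration from the
original argument. Moreover, each operation on the amalgam is given by
an explicit formula which is monotone in the data, so the prescribed
inequalities need no separate construction.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The superamalgamation property asks for an amalgam in which every
inequality between the two amalgamated structures passes through their
common part. It is an algebraic counterpart of Craig interpolation
\cite{GM}. Lipparini \cite[Theorem 4.1]{L} showed that, in the presence
of completions, the property survives the addition of many kinds of
operations. Any number of operations may be added, and operations of the
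same kind may be required to be pointwise comparable. The result is
stated in full as Theorem \ref{main} below.

To prove it, one amalgamates the reducts of two structures $\mathbf A$
and $\mathbf B$ and extends the new operations from $A\cup B$ to the
whole amalgam. In \cite{L} most of the work goes into two points. First,
an isotone idempotent operation is obtained by iterating an auxiliary
map along the ordinals \cite[Lemmas 2.2 and 3.1]{L}. Second, the
extensions chosen for isotone idempotent, closure and interior
operations may violate the comparability conditions. They are therefore
corrected afterwards, and in the first of these cases the correction is
another transfinite iteration
\cite[Proposition 2.3, Lemma 3.2 and Remark 3.3]{L}.

Here we avoid both steps. An isotone partial map $G$ has a largest
isotone extension $G^+$ and a smallest one $G^-$. If $G$ is an idempotent
operation on its domain, then every composite of $G^+$ and $G^-$ extends
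$G$, and hence lies between $G^-$ and $G^+$. It follows in one line that
$G^+G^-$ is idempotent. Since $G^+$, $G^-$ and $G^+G^-$ all increase
with $G$, comparability is automatic, and each operation can be extended
without looking at the others.

The remaining ingredients are known. The maps $G^+$ and $G^-$ are the
Kan extensions of $G$. They are familiar from the injectivity of complete
lattices among posets \cite{BB} and from the theory of MacNeille
completions \cite{TV}; for closure operations, compare
\cite[Lemma 2.3]{MT}. From \cite{L} we take the overall plan, the gluing
argument, and the extensions used in all cases except (B2)--(B4) of
Definition \ref{list}. The fact that $A\cup B$ is closed under the glued
unary operations is noted in \cite{L}, and is used also in
\cite[Proposition 4.2]{L2}, which treats additive operations under a
stronger amalgamation hypothesis. The computation \eqref{sandwich} is a
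variant of the usual proof that the idempotents of a linearly ordered
semigroup form a subsemigroup, a fact recorded in \cite{S}. What we add
is the use of $G^+G^-$, and the resulting treatment of comparability.

Section \ref{prel} contains the definitions, Section \ref{ext} the only
lemma, and Section \ref{amal} the proof of the theorem. No result from
the literature is used in them. In Section \ref{fur} we recover two
complements from \cite{L} by the same method.

\section{Preliminaries} \label{prel}

An \emph{ordered structure} is a structure with a distinguished partial
order $\leq$, which embeddings preserve and reflect. Classes consist of
structures of one type and are closed under isomorphism. We write
$\mathbf A\subseteq\mathbf B$ if $\mathbf A$ is a substructure of
$\mathbf B$. Joins and meets of sets, possibly empty, are denoted by
$\sum$ and $\prod$. Maps into a poset are ordered pointwise, and
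juxtaposition denotes composition: $fg$ sends $x$ to $f(gx)$.

\begin{definition} \label{super}
A class $\mathcal S$ of ordered structures has the
\emph{superamalgamation property} if, for all
$\mathbf A,\mathbf B,\mathbf C\in\mathcal S$ with
$\mathbf C\subseteq\mathbf A$, $\mathbf C\subseteq\mathbf B$ and
$A\cap B=C$, some $\mathbf E\in\mathcal S$ contains $\mathbf A$ and
$\mathbf B$ as substructures and satisfies the following condition.
\begin{enumerate}
\item[(I)] If $x\leq y$ in $\mathbf E$, with one of $x,y$ in $A$ and the
other in $B$, then $x\leq c\leq y$ for some $c\in C$.
\end{enumerate}
Omitting (I) gives the \emph{strong amalgamation property}.
\end{definition}

In \cite{L} condition (I) is required only for $x,y\notin C$. This is
equivalent, since otherwise $x$ or $y$ serves as $c$.

A unary operation $K$ on a poset is \emph{extensive} if
$\mathrm{id}\leq K$, \emph{contractive} if $K\leq\mathrm{id}$,
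\emph{idempotent} if $KK=K$, and \emph{involutive} if $KK=\mathrm{id}$.
A map is \emph{isotone} if it preserves the order, and \emph{antitone}
if it reverses it.

\begin{definition} \label{list}
We keep the labels of \cite[Definition 3.4]{L}. The properties of unary
operations are the following.
\begin{center}
\small
\begin{tabular}{ll@{\qquad}ll}
(A1e) & extensive               & (B1)  & isotone\\
(A1c) & contractive             & (B1e) & isotone, extensive\\
(A2)  & idempotent              & (B1c) & isotone, contractive\\
(A2e) & idempotent, extensive   & (B2)  & isotone, idempotent\\
(A2c) & idempotent, contractive & (B3)  & (B2) and extensive\\
(A3)  & involutive              & (B4)  & (B2) and contractive\\
      &                         & (B5)  & antitone
\end{tabular}
\end{center}
Thus (B3) and (B4) describe closure and interior operations. For an
$n$-ary operation $K$, and for fixed $i,j\geq0$ with $i+j\leq n$, the
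properties are:
\begin{enumerate}
\item[(C1)] $K$ is isotone in each of the first $i$ arguments and
antitone in each of the last $j$;
\item[(C2)] (C1) holds and $x_1,\dots,x_h\leq K\bar x$ for all $\bar x$,
where $h\leq i$ is fixed;
\item[(C3)] (C1) holds and $t(x_1,\dots,x_i)\leq K\bar x$ for all
$\bar x$, where $t$ is a fixed lattice term.
\end{enumerate}
The parameters are part of the property. As in \cite{L}, (C3) is admitted
only when the structures are lattice-ordered and embeddings preserve the
lattice operations.
\end{definition}

\section{An extension lemma} \label{ext}

\begin{lemma} \label{lem}
Let $P$ and $Q$ be posets, let $X\subseteq Q$, and let $G\colon X\to P$
be isotone. Assume that every subset of $G(X)$ has a meet and a join in
$P$. For $x\in Q$ put
\[
G^+x=\prod\{\,Gd\mid d\in X,\ x\leq d\,\},\qquad
G^-x=\sum\{\,Gd\mid d\in X,\ d\leq x\,\}.
\]
\begin{enumerate}[(a)]
\item $G^+$ and $G^-$ are isotone and extend $G$.
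\item Let $f\colon Q\to P$ be isotone. If $f\leq G$ on $X$, then
$f\leq G^+$. If $G\leq f$ on $X$, then $G^-\leq f$.
\item Suppose that $Q=P$, $G(X)\subseteq X$ and $GG=G$. Then $G^+G^-$ is
an isotone idempotent extension of $G$. Moreover, $G^+G^+\leq G^+$ and
$G^-\leq G^-G^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) it suffices, by duality, to consider $G^+$.

(a) As $x$ increases, the set defining $G^+x$ shrinks, so its meet
increases. If $x\in X$, this set has least element $Gx$.

(b) If $x\leq d\in X$, then $fx\leq fd\leq Gd$. Hence $fx\leq G^+x$.

(c) By (a) and the hypotheses on $G$, every composite $f$ of one or more
factors $G^+$, $G^-$ is an isotone extension of $G$. So
$G^-\leq f\leq G^+$, by (b). This gives the last two inequalities, and
also
\begin{equation} \label{sandwich}
G^+G^-\;\leq\;G^+(G^-G^+G^-)\;=\;(G^+G^-G^+)G^-\;\leq\;G^+G^-.
\end{equation}
Thus $G^+G^-$ is idempotent.
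\end{proof}

\section{Superamalgamation for expanded structures} \label{amal}

\begin{theorem}[Lipparini {\cite[Theorem 4.1]{L}}] \label{main}
Let $\mathcal S$ be a class of ordered structures. Assume that
\begin{enumerate}
\item $\mathcal S$ has the superamalgamation property, and
\item each $\mathbf F\in\mathcal S$ has an extension
$\mathbf E\in\mathcal S$ in which all subsets of $F$ have meets and
joins.
\end{enumerate}
Take any family $(K_z)_{z\in Z}$ of new operation symbols, and assign to
each a property from Definition \ref{list}. Take also any set of
comparability conditions $K_z\leq K_w$, each between symbols which are
assigned the same property. Let $\mathcal S_1$ be the class of all
expansions of members of $\mathcal S$ satisfying these properties and
conditions.

Then $\mathcal S_1$ has the superamalgamation property, and hence the
strong amalgamation property.
\end{theorem}

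\begin{proof}
Let $\mathbf A,\mathbf B,\mathbf C\in\mathcal S_1$ be as in Definition
\ref{super}. Apply (1) to their reducts, and then (2) to the amalgam. We
get $\mathbf E\in\mathcal S$ which extends the reducts of $\mathbf A$
and $\mathbf B$, and in which all subsets of $A\cup B$ have meets and
joins. It satisfies (I), since (I) passes to extensions. We only have to
interpret the new symbols on $E$.

Let $K$ be one of them, of arity $n$. The operations $K_{\mathbf A}$ and
$K_{\mathbf B}$ agree on $A^n\cap B^n=C^n$, so their union is a map
\[
G\colon X\to A\cup B,\qquad\text{where } X=A^n\cup B^n.
\]

\emph{Cases} (A1e)--(A3). Let $K_{\mathbf E}$ be $G$ on $X=A\cup B$ and
the identity elsewhere. Each of $A$, $B$ and $E\setminus X$ is closed
under $K_{\mathbf E}$, and the required property holds on each. The
property involves only one variable, so it holds on $E$.

\smallskip
\emph{Cases} (B1)--(C3). Give $E^n$ the product order $\sqsubseteq$
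which is $\leq$ on the arguments required to be isotone, $\geq$ on those
required to be antitone, and equality on the others. By changing one
argument at a time, we see that the monotonicity requirements on $K$ say
exactly that $\bar x\sqsubseteq\bar y$ implies $K\bar x\leq K\bar y$.

We claim that $G$ is isotone on $(X,\sqsubseteq)$. It is so on $A^n$ and
on $B^n$. Suppose that $\bar x\sqsubseteq\bar y$, with one tuple in $A^n$
and the other in $B^n$. For each $k$ the elements $x_k$ and $y_k$ are
comparable, possibly equal, so (I) gives $c_k\in C$ between them. Then
$\bar x\sqsubseteq\bar c\sqsubseteq\bar y$. As $\bar c$ lies in both
$A^n$ and $B^n$, we get $G\bar x\leq G\bar c\leq G\bar y$, as claimed.

Hence Lemma \ref{lem} applies with $P=E$ and $Q=(E^n,\sqsubseteq)$. In
cases (B2)--(B4) part (c) applies too, since then $G(X)\subseteq X$ and
$GG=G$. Put
\begin{equation} \label{def}
K_{\mathbf E}=
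\begin{cases}
G^+G^- & \text{in case (B2),}\\
G^-    & \text{in cases (B1c) and (B4),}\\
G^+    & \text{otherwise.}
\end{cases}
\end{equation}
By the lemma, $K_{\mathbf E}$ extends $G$, meets the monotonicity
requirements, and is idempotent in case (B2).

In cases (B1e), (B3), (C2) and (C3) we also need inequalities
$f\leq G^+$, where $f$ is the identity, one of the first $h$
projections, or the map $\bar x\mapsto t(x_1,\dots,x_i)$. Each such $f$
is isotone on $Q$, and $f\leq G$ on $X$ because the inequality holds in
$\mathbf A$ and $\mathbf B$. So $f\leq G^+$ by Lemma \ref{lem}(b). In
case (B3), extensiveness and Lemma \ref{lem}(c) give
$G^+\leq G^+G^+\leq G^+$, so $G^+$ is idempotent. Cases (B1c) and (B4)
are dual to (B1e) and (B3).

\smallskip
\emph{Comparability.} Interpret all the new symbols in this way. Let
$K_z\leq K_w$ be a prescribed condition, and let $G$ and $H$ be the
corresponding maps on $X$, so that $G\leq H$. The two symbols have the
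same property, hence are interpreted by the same rule. Extension by the
identity clearly preserves the inequality. For the rules in \eqref{def},
comparing the meets and joins term by term gives $G^+\leq H^+$ and
$G^-\leq H^-$, and then $G^+G^-\leq G^+H^-\leq H^+H^-$.

Thus the expansion of $\mathbf E$ belongs to $\mathcal S_1$, contains
$\mathbf A$ and $\mathbf B$ as substructures, and satisfies (I).
\end{proof}

\section{Further remarks} \label{fur}

\begin{remark} \label{meets}
It is observed after \cite[Theorem 4.1]{L} that joins can be dropped from
hypothesis (2) if (B1c) and (B4) do not occur. Our proof gives this as
well. The assertions of Lemma \ref{lem} about $G^+$ alone use no joins,
so only (B2) needs attention.

Identify $E$ with its image, under $x\mapsto\{y\mid y\leq x\}$, in the
complete lattice $P$ of all down-sets of $E$. This order-embedding
preserves all existing meets. Form $G^+$ and $G^-$ on $P$. Each value of
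$G^+$ is the meet of a subset of $A\cup B$, hence lies in $E$. So
$G^+G^-$ restricts to an operation on $E$. The restriction is still an
isotone idempotent extension of $G$, and it still increases with $G$.
\end{remark}

\begin{remark} \label{partial}
The Extension Lemma \cite[Lemma 3.1]{L} deals with maps $G\colon D\to P$
whose domain $D\subseteq P$ need not be closed under $G$. Iteration is
needed in its proof only for case (B2), which states that, for a complete
lattice $P$, the map $G$ has an isotone idempotent extension to $P$ if
and only if, for all $a,b\in D$,
\begin{equation} \label{cond}
\text{each of $a\leq b$, $\;a\leq Gb$, $\;Ga\leq b$ implies $Ga\leq Gb$.}
\end{equation}
This, too, follows from Lemma \ref{lem}. Necessity is clear. For
sufficiency, let $J$ be the set of all pairs $(a,Ga)$ and $(Ga,Ga)$ with
$a\in D$. By \eqref{cond}, if $(x,x'),(y,y')\in J$ and $x\leq y$, then
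$x'\leq y'$. Hence $J$ is the graph of an isotone operation on
$D\cup G(D)$. It is idempotent and extends $G$, so $J^+J^-$ is the
required extension.
\end{remark}

\begin{remark} \label{examples}
(a) In case (B2) one cannot use $G^+$ alone. Let $P$ be the power set of
$\{1,\dots,5\}$, and write $ab$ for $\{a,b\}$. On
$X=\{\emptyset,12,13,24,34,45\}$ define an isotone idempotent operation
$G$ by
\[
12,\,24\mapsto24,\qquad 13,\,34\mapsto34,\qquad
\emptyset,\,45\mapsto\emptyset.
\]
Then $G^+\{1\}=\{4\}$, while $G^+\{4\}=\emptyset$. The dual example rules
out $G^-$.

(b) The iteration in \cite{L} produces the \emph{largest} isotone
idempotent extension, and $G^+G^-$ may be smaller. For instance, if $P$
is the chain $0<1$, $X=\{0\}$ and $G0=0$, then $G^+G^-$ is constantly
$0$, while the largest extension is the identity. Amalgamation makes no
use of maximality.
\end{remark}

\begin{thebibliography}{9}

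\bibitem{BB}
B. Banaschewski and G. Bruns, \emph{Categorical characterization of the
MacNeille completion}, Arch. Math. (Basel) \textbf{18} (1967), 369--377.

\bibitem{GM}
D. M. Gabbay and L. Maksimova, \emph{Interpolation and Definability:
Modal and Intuitionistic Logics}, Oxford University Press, 2005.

\bibitem{L}
P. Lipparini, \emph{Preservation of superamalgamation by expansions},
arXiv:2203.10570 (2022).

\bibitem{L2}
P. Lipparini, \emph{A hyperamalgamation property},
arXiv:2606.09329 (2026).

\bibitem{MT}
J. C. C. McKinsey and A. Tarski, \emph{The algebra of topology},
Ann. of Math. (2) \textbf{45} (1944), 141--191.

\bibitem{S}
T. Sait\^o, \emph{Ordered idempotent semigroups},
J. Math. Soc. Japan \textbf{14} (1962), 150--169.

\bibitem{TV}
M. Theunissen and Y. Venema, \emph{MacNeille completions of lattice
expansions}, Algebra Universalis \textbf{57} (2007), 143--193.

\end{thebibliography}

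\end{document}
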